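# A short proof of the aperiodic point theorem for $\mathbb Z^2$-subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandjean, Hellouin de Menibus and Vanier proved that a $\mathbb Z^2$-subshift which avoids every finite set of periods contains an aperiodic point, in which each period $p$ fails within a computable distance $f(|p|)$ of the origin. We give a short, self-contained proof using finite differences. It yields $f(n)=8n^3$, whereas the original bound is not polynomial. One of its lemmas also proves a conjecture of Callard and Hellouin de Menibus on subshifts of any dimension.

## 1. Introduction

Let $\Sigma$ be a finite alphabet. A *configuration* is a map $x:\mathbb Z^2\to\Sigma$, and a *subshift* is a closed, translation-invariant set of configurations. We write $|\cdot|$ for the sup norm and $B(c,r)=\{z\in\mathbb Z^2:|z-c|\le r\}$.

A configuration $x$ *avoids* a nonzero vector $p$ *in a set* $B$ if $x(z)\ne x(z+p)$ for some $z$ with $z,z+p\in B$. When $B=\mathbb Z^2$ we just say that $x$ avoids $p$. A configuration is *aperiodic* if it avoids every nonzero vector.

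**Theorem 1.** *Let $X$ be a $\mathbb Z^2$-subshift. Suppose that for every finite set $P\subset\mathbb Z^2\setminus\{0\}$, some configuration of $X$ avoids all vectors of $P$. Then $X$ contains an aperiodic configuration that avoids every nonzero $p$ in $B(0,8|p|^3)$.*

**Previous work.** With a computable function $f(|p|)$ in place of $8|p|^3$, this is the main theorem of Grandjean, Hellouin de Menibus and Vanier [1, Theorem 1]. They also showed that it fails in dimension $3$ and higher. Theirs is the only earlier proof I know. After replacing collinear periods by common multiples, it runs three inductions:

1. The first gathers avoidances into one ball, by building two balls recursively and sliding them until they meet.
2. The second bounds how far these balls travel.
3. The third arranges the balls concentrically.

Compactness then finishes the proof. The function $f$ is defined by nested recursions and, as noted in [1], is not polynomial.

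**What is new.** The main observation is that a single nonzero value of an iterated difference of $x$ already gives concentric avoidances (Lemma 2). This reduces the theorem to a dichotomy. To handle one more vector $p$, slide the pattern found so far along $p$. Either it meets an avoidance of $p$, or it sweeps out a $p$-periodic strip, and then the iterated difference is nonzero (Lemma 3).

Only one pattern moves, the distance it travels is irrelevant, and there is no separate nesting step. The cubic bound is also new, as is the application in Section 3.

**Credit for ideas.** Sliding a pattern along a local period, and the final compactness step, come from [1]. The use of products of difference operators on configurations follows Kari and Szabados [3]. Lemma 3 is an elementary variant of their results on periodic strips (see [3, Lemma 39] and [4, Lemma 3]), and it treats parallel factors much as they do. No result from these papers is assumed below.

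## 2. Proof of Theorem 1

Rename the letters so that $\Sigma\subset\mathbb Z$. For a function $y:\mathbb Z^2\to\mathbb Z$ put
$$\Delta_p\,y(z)=y(z+p)-y(z).$$
These operators commute. We write $y\neq0$ when $y$ is not identically zero.

List the nonzero vectors of $\mathbb Z^2$ as $p_1,p_2,\dots$ in order of nondecreasing norm, and put
$$D_k=\Delta_{p_1}\cdots\Delta_{p_k},\qquad r_k=|p_1|+\dots+|p_k|,$$
with $D_0$ the identity and $r_0=0$. There are $8j$ vectors of norm $j$, so
$$r_k\le\sum_{j=1}^{|p_k|}8j^2\le 8|p_k|^3 .$$

Call $c\in\mathbb Z^2$ a **$k$-centre** of a configuration $x$ if $x$ avoids $p_i$ in $B(c,r_i)$ for all $1\le i\le k$. This depends only on the pattern of $x$ on $B(c,r_k)$.

**Lemma 2.** *If $D_kx\ne0$, then $x$ has a $k$-centre.*

*Proof.* Choose $z_k$ with $D_kx(z_k)\ne0$. Since
$$D_ix(z)=D_{i-1}x(z+p_i)-D_{i-1}x(z),$$
we can choose successively, for $i=k,\dots,1$, a point $z_{i-1}\in\{z_i,\,z_i+p_i\}$ with $D_{i-1}x(z_{i-1})\ne0$. We claim that $z_0$ is a $k$-centre.

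Fix $1\le i\le k$. The set
$$Q=z_i+\{0,p_1\}+\dots+\{0,p_i\}$$
contains $z_0$ and has diameter at most $r_i$, so $Q\subseteq B(z_0,r_i)$. The nonzero number $D_ix(z_i)$ is a signed sum of terms $x(z+p_i)-x(z)$ with $z,z+p_i\in Q$. One of these terms is nonzero, so $x$ avoids $p_i$ in $B(z_0,r_i)$. ∎

**Lemma 3.** *Let $p=p_k$ and $c\in\mathbb Z^2$. Let $S(w)$ be the set of points of $\mathbb Z^2$ at distance at most $w$ from the line $c+\mathbb Rp$. If a configuration $x$ avoids $v=|p|!\,p$ and $\Delta_px$ vanishes on $S(r_{k-1})$, then $D_kx\ne0$.*

*Proof.* Apply the factors $\Delta_q$ of $D_k$ to $x$ in the following order: first $\Delta_p$, then the other factors with $q$ parallel to $p$, then the rest.

If $y$ vanishes on $S(w)$ and $w\ge|q|$, then $\Delta_qy$ vanishes on $S(w-|q|)$. The norms of the vectors other than $p$ add up to $r_{k-1}$. Hence each factor $\Delta_q$ after the first is applied to a function that vanishes on $S(|q|)$. We check that the function never becomes zero.

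*Parallel factors.* Here $|q|\,p=\pm|p|\,q$ and $|q|\le|p|$, so $v$ is an integer multiple of $q$. By telescoping, $\Delta_v$ is $\Delta_q$ composed with a signed sum of translations. So if the product of the $m$ parallel factors sent $x$ to zero, we would have $\Delta_v^mx=0$. Each sequence $t\mapsto x(z+tv)$ would then be a bounded polynomial, hence constant. This is impossible, because $x$ avoids $v$.

*Other factors.* Suppose that $q$ is not parallel to $p$, and that $y\ne0$ vanishes on $S(|q|)$. Choose $z$ with $y(z)\neq0$. The line $z+\mathbb Rq$ crosses $c+\mathbb Rp$, so the progression $z+\mathbb Zq$ meets $S(|q|)$. Thus $y$ is not constant on this progression, and $\Delta_qy\ne0$. ∎

**Proposition 4.** *If a configuration $x$ avoids $|p_i|!\,p_i$ for all $1\le i\le k$, then $x$ has a $k$-centre.*

*Proof.* We use induction on $k$. Every point is a $0$-centre. For $k\ge1$, let $c$ be a $(k-1)$-centre, put $p=p_k$, and suppose that $x$ has no $k$-centre.

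Then $x$ does not avoid $p$ in $B(c,r_k)$. Since $r_k=r_{k-1}+|p|$, this gives $x(z\pm p)=x(z)$ for all $z\in B(c,r_{k-1})$. So $c+p$ and $c-p$ are also $(k-1)$-centres. Repeating the argument, we find that $x$ avoids $p$ in none of the balls $B(c+tp,r_k)$, $t\in\mathbb Z$.

If $z\in\mathbb Z^2$ satisfies $|z-c-sp|\le r_{k-1}$ for some real $s$, then both $z$ and $z+p$ lie in $B(c+\lceil s\rceil p,\,r_k)$. Hence $\Delta_px$ vanishes on the strip $S(r_{k-1})$. Lemma 3 gives $D_kx\neq0$, and Lemma 2 then gives a $k$-centre, a contradiction. ∎

*Proof of Theorem 1.* Let
$$X_k=\{x\in X: 0\text{ is a }k\text{-centre of }x\}.$$
These sets are closed and decreasing. They are nonempty by the hypothesis, Proposition 4 and translation invariance. By compactness, some $x$ lies in all of them. This $x$ avoids every $p_k$ in $B(0,r_k)\subseteq B(0,8|p_k|^3)$. ∎

## 3. A by-product in every dimension

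This section is not needed for Theorem 1. Apart from the numerical bound on $r_k$, dimension $2$ was used only once: in Lemma 3, where two nonparallel lines must cross. In particular, the definitions, Lemma 2 and the compactness step apply unchanged in $\mathbb Z^d$.

For a $\mathbb Z^d$-subshift $X$, let $N_X(n)$ be the number of its patterns on $\{1,\dots,n\}^d$, and put
$$h_{d-1}(X)=\limsup_{n\to\infty}\frac{\log N_X(n)}{n^{d-1}}.$$
Callard and Hellouin de Menibus proved that a sofic subshift with $h_{d-1}(X)=+\infty$ contains an aperiodic configuration [2, Proposition 25]. They conjectured the same for all subshifts; the case $d=2$ follows from [1]. The next statement proves their conjecture.

**Theorem 5.** *Let $\Sigma\subset\mathbb Z$ be finite, and let $X\subseteq\Sigma^{\mathbb Z^d}$ be a subshift with no aperiodic configuration. Then there is a $k$ such that $D_kx=0$ for all $x\in X$. Moreover, $N_X(n)\le|\Sigma|^{2dr_kn^{d-1}}$ for all $n\geq 1$.*

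*Proof.* Suppose that for every $k$ some $x\in X$ has $D_kx\neq0$. By Lemma 2, all the sets $X_k$ are nonempty, and compactness gives an aperiodic configuration in $X$. So some $D_k$ vanishes on $X$.

Expand this operator as
$$D_kx(z)=\sum_{u\in U}a_u\,x(z+u),\qquad a_u\ne0 .$$
The set $U$ has diameter at most $r_k$. It is nonempty, because a product of nonzero Laurent polynomials is nonzero. Let $u_0$ be its lexicographically largest element.

For $x\in X$, the equation $D_kx(z-u_0)=0$ determines $x(z)$ from the values of $x$ at lexicographically smaller points of $B(z,r_k)$. By induction in lexicographic order, a pattern of $X$ on $\{1,\dots,n\}^d$ is therefore determined by its values at those $z$ for which $B(z,r_k)$ is not contained in the cube. There are at most $2dr_kn^{d-1}$ such points. ∎
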